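\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fim}{\mathsf{Fim}}
\newcommand{\Zg}{\mathsf{Zg}}
\newcommand{\Zs}{\mathsf Z}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Gr}{{\textstyle\int}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Free Models of Layered Monoidal Theories via Normal Forms}
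\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Layered monoidal theories} describe several monoidal categories, and functors between them, in one diagrammatic language. Lobski and Zanasi state that the terms of an {\em opfibrational}, {\em fibrational} or {\em deflational} theory form its free model. We give a short proof in the first two cases, by splitting each term into a tuple of words and a list of internal terms. The statement needs a hypothesis on the equations, and our proof yields the necessary and sufficient one. In the deflational case the statement is false even without equations. We prove a corrected version, for a weaker notion of deflation.
\end{abstract}

\section{Introduction}\label{sec:intro}

A layered monoidal theory~\cite{lz1} has two kinds of syntax. {\em Internal} terms are string diagrams within one layer. {\em Boundaries} translate between layers, or merge, create, copy and discard them. The main result of Lobski and Zanasi~\cite[Section~6]{lz2} (see also~\cite{thesis}) gives this syntax a fibrational semantics. It asserts, for each of three classes of theories, that the forgetful functor from models to theories has a left adjoint, given by terms modulo derivable equality. Soundness and completeness follow.

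In the opfibrational case, the argument of~\cite{lz2} first relates models to monoids in a category of split opfibrations, through an auxiliary category given by generators and relations. It then identifies the opcartesian morphisms of the term category. This second step is a claim about all derivations, and is stated there without proof.

We avoid both steps. To a term $t$ we assign its {\em shadow} $|t|$, which records only the boundaries, and its {\em interior} $t^\circ$, the list of internal terms obtained by sliding everything else to the right. Every model is a Grothendieck construction, and in it
\[
\sem t=\big(i|t|,\ \sem{t^\circ}\big),
\]
where $i$ is the interpretation in the base. An equation between terms therefore amounts to an equation between words together with equations between internal terms. The free model is then the Grothendieck construction of an ordinary term algebra, and an induction on terms identifies it with the term category. We never have to verify that a term is opcartesian.

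The same formula shows that the result cannot be proved exactly as printed. Some theories have no model (Example~\ref{ex:nomodel}), and others have a free model which is not the term category (Example~\ref{ex:cancel}). For (op)fibrational theories we prove each half of the assertion for {\em precisely} the theories for which it is true. For deflational theories the assertion already fails with one layer, one colour and no equations. Our positive result in that case concerns a different class of models, and so falls short of the printed statement. Table~\ref{tab:results} collects the results. None of our proofs uses a result of~\cite{lz1,lz2,thesis}.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c c|c c}
theory & semantics & a free model exists & the terms form it\\ \hline\hline
opfibrational & split im-opfibration & iff balanced (\ref{thm:free}) & iff essentially internal (\ref{thm:terms})\\ \hline
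fibrational & the dual notion & iff balanced (\ref{cor:dual}) & iff essentially internal (\ref{cor:dual})\\ \hline
deflational & split monoidal deflation & not always (\ref{rem:matrices}) & fails without equations (\ref{prop:collapse})\\ \hline
deflational & weak deflation & if homogeneous (\ref{thm:weak}) & if internal (\ref{thm:conservative})
\end{tabular}
\caption{When free models exist, and when they are given by terms.\label{tab:results}}
\end{table}

\paragraph{Structure of the article.} Sections~\ref{sec:prelim} and~\ref{sec:theories} fix the background and the syntax. The proof for (op)fibrational theories occupies Sections~\ref{sec:im} and~\ref{sec:opfib}. Section~\ref{sec:defl} treats deflational theories, and Section~\ref{sec:discussion} discusses related work.

\section{Preliminaries}\label{sec:prelim}

Composition is written in diagrammatic order. We use three classical facts.

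\paragraph{The Grothendieck construction~\cite[Section~1.10]{jacobs}.} Given a functor $R:\B\to\Cat$, write $h(-)$ for $R(h)$. The objects of $\Gr R$ are those of the categories $R(b)$, taken disjointly. A morphism $a\to a'$ is a pair $(h,v)$ with $h$ in $\B$ and $v:h(a)\to a'$, and
\begin{equation}\label{eq:comp}
(h,v);(k,w)=(h;k,\ k(v);w).
\end{equation}
The projection to $\B$ is a split opfibration with chosen liftings $(h,\id)$. Conversely, a split opfibration with chosen liftings $h_a:a\to h(a)$ determines a functor $R$, whose values are the fibres, by $v;h_{a'}=h_a;h(v)$. The map $(h,v)\mapsto h_a;v$ is then an isomorphism of split opfibrations from $\Gr R$ to the given one.

\paragraph{Fox's theorem~\cite{fox}.} A symmetric monoidal category is cartesian if and only if its objects carry natural comonoid structures compatible with the monoidal product and unit.

\paragraph{Lawvere theories~\cite{arv}.} In the category with finite products presented by a many-sorted equational theory, a morphism $(\omega_1,\dots,\omega_n)\to\tau$ is an element of sort $\tau$ in the free algebra on generators of sorts $\omega_1,\dots,\omega_n$. Product-preserving functors from this category to $\Cat$ correspond to algebras of the theory in $\Cat$.

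\section{Layered theories}\label{sec:theories}

We recall the syntax of~\cite[Section~3]{lz2} in linear notation. A {\em layered signature} is a graph $\F$, whose vertices are called {\em layers}, with a monoidal signature of colours and generators for each layer. The {\em internal types} are built from the colours and a unit $I$ in each layer, by products $AB$ within a layer and by applications $f(A)$ of edges. A set of {\em 0-equations} consists of pairs of internal types in the same layer. We always take internal types modulo the congruence generated by the 0-equations and by the laws making each layer a monoid and each edge a homomorphism. A {\em type} is a list of internal types, and $1$ is the empty list.

The {\em internal terms} are built from the generators and the identities $\id_A$ by the operations $x;y$, $x\otimes y$ and $f(x)$. The {\em boundaries} are
\begin{align*}
f_A&:A\to f(A), & m_{A,B}&:A,B\to AB, & u&:1\to I,\\
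\gamma_{A,B}&:A,B\to B,A, & d_A&:A\to A,A, & e_A&:A\to 1.
\end{align*}
The {\em opfibrational terms} are built from the internal terms, the boundaries and $\id_1$ by composition and an external product $\times$, which concatenates types. We regard a list of internal terms as a term by taking its external product. The {\em structural equations} are as follows.
\begin{itemize}
\item[(S1)] Terms form a strict symmetric monoidal category under $\times$, with symmetry generated by $\gamma$.
\item[(S2)] The internal terms of each layer form a strict monoidal category under $\otimes$, and each $f(-)$ is a strict monoidal functor.
\item[(S3)] The pairs $(d,e)$, extended to lists in the usual way, are comonoids, natural with respect to all opfibrational terms.
\item[(S4)] With all well-typed subscripts, $(m\times\id);m=(\id\times m);m$ and $(u\times\id);m=\id=(\id\times u);m$, as well as $m;f=(f\times f);m$ and $u;f=u$.
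\item[(S5)] For internal $x:A\to B$ and $y$, we have $x;f_B=f_A;f(x)$ and $(x\times y);m=m;(x\otimes y)$.
\end{itemize}

\begin{definition}[Opfibrational theory]
An {\em opfibrational theory} $\T$ is a layered signature with a set of 0-equations and a set of {\em 1-equations}, which are arbitrary pairs of parallel opfibrational terms. A morphism of theories is a morphism of signatures preserving the equations.
\end{definition}

A {\em congruence} is an equivalence relation on parallel terms compatible with composition and $\times$ and, on internal terms, with $\otimes$ and each $f(-)$. {\em Derivability} is the least congruence containing the structural equations and the 1-equations. The quotient by it is the {\em term category} $\Tm(\T)$.

{\em Fibrational} theories are the mirror images of opfibrational ones. Each boundary $g_T:T\to S$ is replaced by $\bar g_T:S\to T$, with $\bar\gamma_{A,B}=\gamma_{B,A}$, and the structural equations are reflected.

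\section{Indexed monoids}\label{sec:im}

For a small category $\X$, let $\Fim(\X)$ be the strict symmetric monoidal category generated by $\X$ and by morphisms $m,u,d,e$ at each of its objects, subject to (S3) and (S4) with the types erased. By Fox's theorem it is the Lawvere theory of functors from $\X$ to monoids. The free such functor on generators of sorts $\omega_1,\dots,\omega_n$ sends $\tau$ to the free monoid on $\coprod_j\X(\omega_j,\tau)$. Hence a morphism $(\omega_1,\dots,\omega_n)\to\tau$ is just a {\em word}
\[
h=(j_1,f_1)\cdots(j_k,f_k),\qquad f_l\in\X(\omega_{j_l},\tau),
\]
and a morphism into a list is a tuple of words. A functor $Q:\X\to\X'$ acts on words letter by letter. We denote the resulting functor $\Fim(\X)\to\Fim(\X')$ by $Q$ as well.

\begin{definition}[Split im-opfibration]\label{def:im}
A {\em split im-opfibration} is a split opfibration $p:\Y\to\Fim(\X)$ such that $\Y$ is strict cartesian monoidal, $p$ is strict monoidal, and
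\begin{itemize}
\item[(i)] the fibre over $1$ is terminal, and $\times$ restricts to isomorphisms of fibres $\Y_{\vec\omega}\times\Y_{\vec\tau}\cong\Y_{\vec\omega,\vec\tau}$,
\item[(ii)] products of chosen liftings are chosen liftings.
\end{itemize}
A morphism is a commuting square of strict monoidal functors which preserves the chosen liftings in the total category and $m$ in the base.
\end{definition}

\begin{remark}
Conditions (i) and (ii) spell out the strict preservation and reflection of products as it is used in~\cite[Subsection~4.2]{lz2} to make the fibres strict monoidal. The base functor of a morphism automatically preserves the cartesian structure, and also $u$, the only morphism from $1$ to its codomain. It is therefore determined by its restriction to $\X$.
\end{remark}

Call a functor $D$ from $\X$ to strict monoidal categories and strict monoidal functors an {\em algebra} over $\X$, and a natural transformation of algebras a {\em homomorphism}. An algebra extends to a product-preserving functor $\Fim(\X)\to\Cat$, where the word $h$ above acts on objects and morphisms by
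\begin{equation}\label{eq:action}
h(a_1,\dots,a_n)=f_1(a_{j_1})\otimes\dots\otimes f_k(a_{j_k}).
\end{equation}
Write $\Gr D$ for the Grothendieck construction of this extension. Its objects are lists, which we multiply by concatenation, and we put
\begin{equation}\label{eq:prod}
(h,v)\times(k,w)=(h\times k,\ (v,w)).
\end{equation}

\begin{lemma}\label{lma:groth}
Up to isomorphism, the split im-opfibrations over $\Fim(\X)$ are exactly the projections from $\Gr D$, for $D$ an algebra over $\X$. Given $Q:\X\to\X'$, the morphisms $\Gr D\to\Gr D'$ above $Q$ are exactly the maps $(h,v)\mapsto(Qh,Pv)$, for $P:D\to D'\circ Q$ a homomorphism.
\end{lemma}
\begin{proof}
A morphism of $\Gr D$ into a list is a list of morphisms into its entries, so~\eqref{eq:prod} is a cartesian product. Conditions (i) and (ii) hold by construction.

Conversely, let $R$ be the functor determined by a split im-opfibration, and use (i) to identify the fibre over a list with the product of the fibres over its entries. We have
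\[
(v\times w);(h_{a'}\times k_{b'})=(h_a\times k_b);(h(v)\times k(w)),
\]
so (ii) gives $R(h\times k)=R(h)\times R(k)$. Projections are products of identities and maps to $1$, so $R$ preserves them. Thus $R$ is the extension of an algebra $D$. The isomorphism $(h,v)\mapsto h_a;v$ preserves $\times$ by (ii).

A morphism above $Q$ preserves chosen liftings, so its restrictions to the fibres commute with the action of $f$, $m$ and $u$. It acts on lists entrywise, so these restrictions form a homomorphism $P$. It has the stated form because $(h,v)=(h,\id);(\id,v)$. Conversely, a homomorphism commutes with~\eqref{eq:action}, so the stated map preserves~\eqref{eq:comp}, \eqref{eq:prod} and the chosen liftings.
\end{proof}

\section{(Op)fibrational semantics}\label{sec:opfib}

Fix an opfibrational theory $\T$. Let $\F^*$ be the category of paths in its graph, and put $\B=\Fim(\F^*)$. By~\eqref{eq:action}, the morphisms of $\B$ act on types, and on lists of internal terms modulo (S2).

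\subsection{Free models}

\begin{definition}[Model]\label{def:model}
A {\em model} of $\T$ is a split im-opfibration over some $\Fim(\X)$, with a functor $i:\F^*\to\X$ and an interpretation of the colours and generators of each layer $\omega$ in the monoidal category over $i\omega$, such that the equations of $\T$ hold. Here the value $\sem t$ of a term is obtained by evaluating internal terms in the fibres, sending each boundary to the chosen lifting of the corresponding morphism of the base, and preserving composition and $\times$.
\end{definition}

A morphism from a model of $\T$ to a model of $\T'$ is a morphism of theories together with a morphism of split im-opfibrations which commutes with the interpretations. A {\em morphism of models of $\T$} is one whose first component is the identity.

By Lemma~\ref{lma:groth} we may assume that every model has the form $\Gr D$. Its symmetries, diagonals and maps to $1$ are the chosen liftings of $\gamma$, $d$ and $e$. Derivable equations hold in it. Indeed, (S1) and (S3) hold because $\Gr D$ is cartesian, and (S2) because $D$ is an algebra. The two sides of an equation in (S4) evaluate to the same pair $(h,\id)$, and those of an equation in (S5) to the same pair $(h,h(v))$.

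\begin{definition}[Shadow and interior]
For a term $t:T\to S$, we define a morphism $|t|$ of $\B$, its {\em shadow}, and a list of internal terms $t^\circ:|t|(T)\to S$, its {\em interior}. For $x$ internal or $\id_1$, and for $g_T$ a boundary, put
\begin{align*}
|x|&=\id, & |g_T|&=g, & |s;t|&=|s|;|t|, & |s\times t|&=|s|\times|t|,\\
x^\circ&=x, & g_T^\circ&=\id, & (s;t)^\circ&=|t|(s^\circ);t^\circ, & (s\times t)^\circ&=(s^\circ,t^\circ).
\end{align*}
\end{definition}

The recursive clauses are~\eqref{eq:comp} and~\eqref{eq:prod}. Hence every interpretation in $\Gr D$ which respects the 0-equations satisfies $\sem t=(i|t|,\sem{t^\circ})$, and so
\begin{equation}\label{eq:key}
\sem s=\sem t\quad\Longleftrightarrow\quad i|s|=i|t|\ \text{ and }\ \sem{s^\circ}=\sem{t^\circ}.
\end{equation}

\begin{definition}[Balanced theory]
The theory $\T$ is {\em balanced} if, for every 1-equation $s=t$, the tuples of words $|s|$ and $|t|$ agree once each letter $(j,f)$ is replaced by $j$.
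\end{definition}

Suppose that $\T$ is balanced. Comparing $|s|$ and $|t|$ letter by letter gives pairs of parallel paths. Let $\X_\T$ be the quotient of $\F^*$ by all these pairs. Define an algebra $D_\T$ over $\X_\T$ as follows.
\begin{itemize}
\item Its objects are the internal types, modulo $f(A)=g(A)$ for all paths $f,g$ that are equal in $\X_\T$.
\item Its morphisms are the internal terms formed over these objects, modulo (S2), the equations $f(x)=g(x)$ for the same paths, and the entries of $s^\circ=t^\circ$ for each 1-equation $s=t$.
\end{itemize}
Each quotient is by the least equivalence relation that contains the given equations and is compatible with the internal operations. The lists $s^\circ$ and $t^\circ$ are parallel because $|s|=|t|$ in $\Fim(\X_\T)$.

\begin{theorem}\label{thm:free}
An opfibrational theory has a model if and only if it is balanced. The forgetful functor from models to balanced theories has a left adjoint, which sends $\T$ to $\Gr D_\T$.
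\end{theorem}
\begin{proof}
As $i$ acts letter by letter, $i|s|=i|t|$ holds for all 1-equations if and only if $\T$ is balanced and $i$ factors through $\X_\T$. By~\eqref{eq:key}, a theory with a model is therefore balanced. Also by~\eqref{eq:key}, if $\T$ is balanced, then $\Gr D_\T$ is a model, with every symbol interpreted by its own class.

Let $\Gr D$ be any model of $\T$. Its functor $i$ factors through a unique $Q:\X_\T\to\X$. By~\eqref{eq:key}, evaluation in $D$ respects the equations defining $D_\T$, so it is a homomorphism $D_\T\to D\circ Q$. It is the only one that commutes with the interpretations, since the colours and generators generate $D_\T$. By Lemma~\ref{lma:groth}, $\Gr D_\T$ is initial among the models of $\T$.

Finally, let $F:\T\to\T'$ be a morphism of theories and $M$ a model of $\T'$. Precomposing the interpretation with $F$ makes $M$ a model $F^*M$ of $\T$. A morphism $\Gr D_\T\to M$ with first component $F$ is by definition a morphism $\Gr D_\T\to F^*M$ of models of $\T$. There is exactly one, which is the universal property of the left adjoint.
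\end{proof}

\begin{example}[A theory without models]\label{ex:nomodel}
Take one layer and the 1-equation $e_I;u=\id_I$. The shadows are the empty word and a one-letter word, so the theory has no model. Since models pull back along morphisms of theories, the forgetful functor to {\em all} opfibrational theories has no left adjoint.
\end{example}

\subsection{Term models}

Given an expression $h$ in the generators of $\B$ and a type $T$ over its domain, let $[h]_T:T\to h(T)$ be the term obtained by supplying the subscripts:
\[
[g]_T=g_T,\qquad[\id]_T=\id_T,\qquad[h;k]_T=[h]_T;[k]_{h(T)},\qquad[h\times k]_{T,S}=[h]_T\times[k]_S.
\]
This turns each defining equation of $\B$ into an instance of (S1), (S3) or (S4). Up to the structural equations, $[h]_T$ therefore depends only on $T$ and the morphism $h$.

\begin{lemma}[Normal form]\label{lma:normal}
The structural equations imply $v;[h]_S=[h]_T;h(v)$ for every list of internal terms $v:T\to S$, and $t=[\,|t|\,]_T;t^\circ$ for every term $t:T\to S$.
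\end{lemma}
\begin{proof}
The first equation is (S5) for $f$ and $m$, is naturality for $\gamma$, $d$ and $e$, and is trivial for $u$ and identities. It passes to composites and products. The second follows by induction on $t$. It is trivial for internal terms, boundaries and $\id_1$. For products it is the interchange law, and for composites
\[
s;t=[\,|s|\,];s^\circ;[\,|t|\,];t^\circ=[\,|s|\,];[\,|t|\,];|t|(s^\circ);t^\circ=[\,|s;t|\,];(s;t)^\circ.\qedhere
\]
\end{proof}

\begin{definition}[Internal theory]
A theory is {\em internal} if its 1-equations are between internal terms. An opfibrational theory is {\em essentially internal} if, for every 1-equation $s=t$, we have $|s|=|t|$ and the entries of $s^\circ=t^\circ$ are derivable. The 0-equations are unrestricted in both cases.
\end{definition}

Internal opfibrational theories are essentially internal. The model proposed in~\cite[Subsection~6.1]{lz2} is $\Tm(\T)$, with the shadow as its projection and the terms $[h]_T$ as its chosen liftings. We can now show that it is free whenever it is a split im-opfibration at all.

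\begin{theorem}\label{thm:terms}
The shadow defines a split im-opfibration $\Tm(\T)\to\B$ with chosen liftings $[h]_T$ if and only if $\T$ is essentially internal. In that case $\Tm(\T)$ is isomorphic to $\Gr D_\T$, and so is the free model of $\T$.
\end{theorem}
\begin{proof}
Let $\T$ be essentially internal. Then it is balanced, $\X_\T=\F^*$, and the objects of $\Gr D_\T$ are the types. Evaluation $t\mapsto(|t|,t^\circ)$ is an identity-on-objects strict monoidal functor $\Tm(\T)\to\Gr D_\T$. It commutes with the projections and the interpretations, and it sends $[h]_T;v$ to $(h,v)$. The map $(h,v)\mapsto[h]_T;v$ is well defined, since the equations defining $D_\T$ are derivable. By Lemma~\ref{lma:normal} it is inverse to evaluation.

Conversely, suppose that $\Tm(\T)$ is such a split im-opfibration, and let $s=t$ be a 1-equation. The two sides have the same shadow $h$, so $[h]_T;s^\circ=[h]_T;t^\circ$ by Lemma~\ref{lma:normal}. As $[h]_T$ is opcartesian, $s^\circ=t^\circ$ in $\Tm(\T)$. By Definition~\ref{def:im}(i), this equality holds entrywise.
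\end{proof}

\begin{corollary}[Soundness and completeness]\label{cor:complete}
In an essentially internal theory, an equation between parallel terms is derivable if and only if it holds in every model.
\end{corollary}

\begin{corollary}\label{cor:dual}
Theorems~\ref{thm:free} and~\ref{thm:terms} and Corollary~\ref{cor:complete} hold, in mirror image, for fibrational theories and split fibrations with indexed comonoids, the opposites of split im-opfibrations.
\end{corollary}
\begin{proof}
Reverse all terms, including the generators of each layer, and replace each model by its opposite.
\end{proof}

\begin{example}[An incomplete theory]\label{ex:cancel}
Take one layer with colours $a,b$, a generator $x:a\to a$, and the 1-equation $e_b\times x=e_b\times\id_a$. The shadows agree, and the interiors are $x$ and $\id_a$. By~\eqref{eq:key}, $x=\id_a$ holds in every model.

This equation is not derivable. If the domain of a term does not contain $b$, then neither does its codomain, nor the domain of any subterm. By induction, a derivation of $x=\id_a$ involves only such terms, so it never uses the given 1-equation. But $x=\id_a$ fails in some model of the theory without equations.
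\end{example}

\section{Deflational semantics}\label{sec:defl}

{\em Deflational terms} may contain both the boundaries $g_T$ and their mirror images $\bar g_T$. The structural 1-equations are (S1) for all terms, (S2)--(S5), and the mirror images of (S3)--(S5). A {\em deflational theory} has 0-equations, 1-equations, generating 2-cells and 2-equations. We count among its generating 2-cells the structural ones, $\eta:\id\Rightarrow g_T;\bar g_T$ and $\varepsilon:\bar g_T;g_T\Rightarrow\id$ for $g\neq\gamma$. Likewise we count the structural 2-equations among its 2-equations. We take these to include the axioms of a strict monoidal 2-category and the triangle identities; the others play no special role. We keep the symbol $\times$, although the external product is no longer cartesian.

\subsection{Monoidal deflations}

The models of~\cite[Subsection~6.2]{lz2} are split {\em monoidal deflations}. We need only the following part of their definition. The base $\Zg(\Fim(\X))$ is obtained from $\Fim(\X)$ by adjoining a right adjoint $\bar h$, with counit $\varepsilon_h$, to each morphism $h$. Above it lies a strict monoidal 2-category. For each 1-cell $t$, every 2-cell $\alpha$ out of the image of $t$ has a chosen lifting $\varphi(t,\alpha)$ out of $t$, and
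\begin{equation}\label{eq:retro}
\varphi(t,\id)=\id_t,\qquad\varphi(t;t',\alpha*\alpha')=\varphi(t,\alpha)*\varphi(t',\alpha').
\end{equation}
A model interprets the structural 2-cell $\varepsilon$ for $e_A$ as $\varphi(\sem{\bar e_A;e_A},\varepsilon_e)$, so this lifting has codomain $\id_1$.

\begin{proposition}\label{prop:collapse}
Put $c_A=\bar e_A;e_A:1\to1$. Every model in a monoidal deflation satisfies $c_A=c_B$ whenever $A$ and $B$ lie in the same layer. In the deflational theory with one layer, one colour $a$ and no further data, $c_a=c_I$ is not derivable. Hence this theory is incomplete for monoidal deflations, and its terms do not form such a model.
\end{proposition}
\begin{proof}
We work in a model and omit the brackets $\sem-$. Endomorphisms of the monoidal unit commute, so $c_A;c_B=c_B;c_A$. Lift the 2-cell $\varepsilon_e*\id_{\bar e;e}$ at this 1-cell. By~\eqref{eq:retro}, the first factorisation shows that the codomain of the lifting is $c_B$. The second shows that it is $c_A$.

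For the second claim, let $n(T)$ count the occurrences of $a$ in $T$. Give a mirrored boundary $S\to T$ the weight $n(T)-n(S)$, and give a term the total weight of its mirrored boundaries. The equations (S1) preserve weight. Opfibrational terms have weight $0$. Since all internal terms here are endomorphisms, every fibrational term $S\to T$ has weight $n(T)-n(S)$. Thus the remaining structural equations also preserve weight. But $c_a$ has weight $1$, and $c_I$ has weight $0$.
\end{proof}

\begin{remark}\label{rem:matrices}
Let $\Fim(\X)$ act on the powers of a two-element monoid. Send each $h$ to the integer matrix of its action and $\bar h$ to the transpose. This shows that $e;u\neq\id$ and $\bar e;e\neq\id_1$ in $\Zg(\Fim(\X))$. By the first inequality, Example~\ref{ex:nomodel} has no deflational model either. By the second, one cannot avoid Proposition~\ref{prop:collapse} by imposing (S3) on all deflational terms, since $c_A=\id_1$ would then be derivable but unsound.
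\end{remark}

\subsection{Weak deflations}

To keep the syntax, we must give up the liftings~\eqref{eq:retro}. Let $\Zs(\X)$ be the strict symmetric monoidal category freely generated by identity-on-objects strict symmetric monoidal functors $h\mapsto h$ from $\Fim(\X)$ and $h\mapsto\bar h$ from $\Fim(\X)^{\op}$. This is the category of zigzags with its two symmetries identified, as they are in the syntax. Putting $|\bar g_T|=\bar g$ gives each deflational term a shadow in $\Zs(\F^*)$, and the structural 1-equations preserve shadows. Call a theory {\em homogeneous} if its 1-equations also preserve them, that is, if the shadow is well defined on its term category.

\begin{definition}[Weak deflation]
A {\em weak deflation} is a strict monoidal 2-category whose underlying category $\Y$ is symmetric, with a strict symmetric monoidal functor $p:\Y\to\Zs(\X)$ and chosen liftings, such that:
\begin{itemize}
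\item[(W1)] the pullback of $p$ to $\Fim(\X)$ is a split im-opfibration, the pullback to $\Fim(\X)^{\op}$ is the opposite of one, and the two have the same reindexing functors,
\item[(W2)] each chosen lifting $h_a:a\to h(a)$ is left adjoint to the chosen lifting $\bar h_a:h(a)\to a$,
\item[(W3)] every decomposition of $p(t)$ as a composite or a product lifts to a decomposition of $t$.
\end{itemize}
A {\em weak model} of a deflational theory is a weak deflation with an interpretation of the signature, as in Definition~\ref{def:model}, and of the generating 2-cells, satisfying all the equations. Mirrored boundaries are interpreted by the liftings $\bar h_a$. A morphism of weak models consists of a morphism of theories and a strict monoidal 2-functor, above a functor $\X\to\X'$, which preserves chosen liftings and interpretations.
\end{definition}

Condition (W1) is the structure that~\cite{lz2} extracts from a monoidal deflation in order to interpret terms. Below, $[\bar h]_T$ is the mirror image of $[h]_T$, and $v,w$ range over lists of internal terms.

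\begin{lemma}\label{lma:decompose}
Let $\Y$ be the quotient of the deflational terms by a congruence that contains the structural 1-equations and preserves shadows. Let $\Y_z$ be the set of morphisms with shadow $z$. Then
\[
\Y_h=\{[h]_T;v\},\qquad\Y_{\bar h}=\{v;[\bar h]_T\},\qquad\Y_{z;z'}=\Y_z;\Y_{z'},\qquad\Y_{z\times z'}=\Y_z\times\Y_{z'},
\]
where $h$ is in $\B$, and the operations on sets are applied to all pairs of elements for which they are defined.
\end{lemma}
\begin{proof}
Define a category $\mathcal S$ whose objects are lists of layers. A morphism $\vec\omega\to\vec\tau$ is a set of morphisms of $\Y$ from types over $\vec\omega$ to types over $\vec\tau$, closed under composition on both sides with lists of internal terms. The elementwise operations make $\mathcal S$ strict symmetric monoidal, with identities $\{v\}$ and symmetries $\{\gamma;v\}$. The axioms are inherited from $\Y$, because a type or a list of internal terms over $\vec\omega,\vec\tau$ splits uniquely into a part over $\vec\omega$ and a part over $\vec\tau$.

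By Lemma~\ref{lma:normal} and its mirror image, $h\mapsto\{[h]_T;v\}$ and $\bar h\mapsto\{v;[\bar h]_T\}$ are strict symmetric monoidal functors from $\B$ and $\B^{\op}$ to $\mathcal S$. They induce a strict monoidal functor $L:\Zs(\F^*)\to\mathcal S$. Induction on $t$ gives $t\in L(|t|)$, and induction on an expression for $z$ gives $L(z)\subseteq\Y_z$. Hence $L(z)=\Y_z$.
\end{proof}

Let $\approx$ be the least congruence that contains derivability and is closed under {\em cancellation}: if $[h]_T;v\approx[h]_T;w$ or $v;[\bar h]_T\approx w;[\bar h]_T$, then $v\approx w$ entrywise.

\begin{theorem}\label{thm:weak}
The forgetful functor from weak models of homogeneous deflational theories to such theories has a left adjoint. The 1-cells of the free model are the terms modulo $\approx$, and its 2-cells are presented by the generating 2-cells and the 2-equations.
\end{theorem}
\begin{proof}
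Cancellation relates only parallel internal terms, so $\approx$ preserves shadows. Let $\Y$ be the quotient, and $D$ the algebra of internal terms modulo $\approx$. By Lemma~\ref{lma:normal}, $(h,v)\mapsto[h]_T;v$ defines a strict monoidal functor from $\Gr D$ to the pullback of $\Y$ to $\B$. It is the identity on objects, full by Lemma~\ref{lma:decompose}, and faithful by cancellation. Together with the mirror argument, which uses the same $D$, this gives (W1). Condition (W2) holds because $\gamma$ is invertible, the other boundaries are left adjoint to their mirror images, and adjunctions are closed under composites and products. Lemma~\ref{lma:decompose} gives (W3). Every term denotes its own class, so we have a weak model.

In any weak model, (S1) holds by definition. The other structural 1-equations and cancellation hold by (W1), Lemma~\ref{lma:groth} and the soundness argument of Section~\ref{sec:opfib}. Evaluation therefore descends to $\Y$, and it extends to the 2-cells because the 2-equations hold. Its values on all generators are forced, so our model is initial. The adjunction follows as in the last paragraph of the proof of Theorem~\ref{thm:free}.
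\end{proof}

\begin{theorem}\label{thm:conservative}
For an internal deflational theory, with arbitrary 0-equations, 2-cells and 2-equations, $\approx$ coincides with derivability. Thus the term 2-category of~\cite{lz2} is the free weak model, and the theory is sound and complete for weak models.
\end{theorem}
\begin{proof}
We show that derivability is closed under cancellation. Let $D$ be the algebra of internal terms modulo (S2) and the 1-equations. Define a category $\mathcal P$ whose objects are the types. For $T$ over $\vec\omega$ and $S$ over $\vec\tau$, a morphism $T\to S$ is an isomorphism class of triples consisting of a profunctor $R:D(\vec\omega)^{\op}\times D(\vec\tau)\to\mathbf{Set}$, a set of {\em marked} elements of $R$, and a point of $R(T,S)$. Composites and products are those of profunctors~\cite{loregian}. They are pointed by the pair of points, and an element is marked if it is represented by a pair of marked elements.

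For $v:h(T)\to S$, let $\langle h,v\rangle$ be the profunctor $\hom(h(-),-)$, with the identities marked and with point $v$. Take $\langle\id,\id\rangle$ and $\langle\gamma,\id\rangle$ as identities and symmetries. The canonical associativity, unit, interchange and symmetry isomorphisms of profunctors only regroup tuples and insert or delete identities. They therefore match marks with marks and points with points, and $\mathcal P$ is strict symmetric monoidal.

The Yoneda isomorphism $(v,w)\mapsto k(v);w$, from the composite of $\hom(h(-),-)$ and $\hom(k(-),-)$ to $\hom(k(h(-)),-)$, also matches marks with marks. Hence $\langle-,-\rangle:\Gr D\to\mathcal P$ is a strict symmetric monoidal functor. It interprets the opfibrational terms. Dually, the profunctors $\hom(-,h(-))$ interpret the fibrational terms. The two interpretations agree on internal terms and on $\gamma$. They therefore extend to all deflational terms, and the extension satisfies the structural 1-equations and those of the theory.

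Suppose that $\langle h,v\rangle=\langle h,w\rangle$, by an isomorphism $\theta$. The only marked element at $(T,h(T))$ is the identity, so $\theta$ fixes it. By naturality,
\[
w=\theta(v)=\theta(\id);v=v\quad\text{in }D.
\]
For $h=\id$, this says that internal terms with the same value in $\mathcal P$ are equal in $D$. So equality in $\mathcal P$ is also compatible with $\otimes$ and $f(-)$, and all derivable equations hold in $\mathcal P$. Now if $[h]_T;v=[h]_T;w$ is derivable, then $\langle h,v\rangle=\langle h,w\rangle$. Hence $v=w$ in $D$, and its entries are derivable. The mirror case is dual.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

Splitting terms into shadows and interiors reduces the (op)fibrational free model theorem to equational logic, and shows exactly where it holds. The same normal form gives free weak models of deflational theories.

\subsection{Related work}

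\paragraph{Layered theories.} The syntax, im-opfibrations, monoidal deflations and the free model statements are due to Lobski and Zanasi~\cite{lz1,lz2,thesis}. The shadow and the terms $[h]_T$ are their projection and chosen liftings. Lemma~\ref{lma:groth} reproves directly their equivalence between split im-opfibrations and strict opindexed monoidal categories, which they obtain through the monoidal Grothendieck construction~\cite{mv}; see also~\cite{shulman}. Viewing a model of an algebraic theory in categories as an opfibration is a standard device, used for instance in~\cite{cranch}.

\paragraph{Presentations of Grothendieck constructions.} Lemma~\ref{lma:normal} adapts a known technique. Grothendieck constructions are presented by generators of the base and of the fibres, with sliding relations, in Asashiba and Kimura~\cite{ak} and in Malkiewich and Ponto~\cite{mp}. The normal form is the strict factorisation system of a split opfibration~\cite{lnt}. Such factorisations correspond to distributive laws~\cite{rw}, which Lack~\cite{lack} used to present props.

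\paragraph{Closed diagrams and profunctors.} Proposition~\ref{prop:collapse} rests on the Eckmann--Hilton argument~\cite{eh}. That argument is a known obstruction in the theory of free strict higher categories~\cite{mz}; see~\cite{fm} for the related failure of the Conduch\'e property. Pointed profunctors were used to interpret diagrams of this kind by Rom\'an~\cite{roman}, and subsequently in~\cite{lz0,br}. We add the markings in order to rule out automorphisms.

\subsection{Further developments}

\paragraph{Other repairs.} We have kept the deflational syntax and weakened the models. One could instead try to keep the liftings~\eqref{eq:retro} and weaken the interchange law, so that closed diagrams commute only up to isomorphism. We do not know whether this gives a complete semantics.

\paragraph{Cancellation.} For deflational theories we have only a sufficient condition for cancellation to be redundant. A criterion on the 1-equations, like that of Theorem~\ref{thm:terms}, remains to be found.

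\end{document}
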